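\documentclass[12pt, a4paper, abstracton, bibliography=totoc]{scrartcl}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[all, cmtip]{xy}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Wrong way maps in homology of groups via local coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $\pi_1$-injective submanifold $N \subset M$ of codimension $q$ satisfying suitable conditions on homotopy groups, Engel constructed a wrong way map $H_\ast(B\pi_1 M) \to H_{\ast-q}(B\pi_1 N)$. We give a one-page proof of his theorem.

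The proof uses only cellular cochains and the cap product with local coefficients. It needs neither the coarse geometry of the original argument nor the locally finite homology and support conditions of the later one by Nitsche, Schick and Zeidler.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the theorem for which this note gives a new proof. It is the Main Theorem of Engel's paper \cite{engel}, in the corrected form of the arXiv version.

Manifolds are smooth. Unless other coefficients are displayed, homology has coefficients in a fixed abelian group $A$. An orientation of a vector bundle $\nu$ of rank $q$ is a Thom class $\theta \in H^q(D\nu, S\nu; R)$, where $R$ is a commutative ring over which $A$ is a module.\footnote{This covers every bundle that is orientable with respect to $A$. Either the bundle is orientable in the usual sense and we take $R = \IZ$, or $2A = 0$ and we take $R = \IZ/2$. It also covers the case $A = R$.}

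\begin{mainthm*}[Engel]
Let $N \subset M$ be closed, connected manifolds, where $N$ has codimension $q \ge 1$ and normal bundle $\nu$. Suppose that $\pi_1(N) \to \pi_1(M)$ is injective and that one of the following holds:
\begin{enumerate}
\item $\nu$ is oriented, and $\pi_i(M) = 0$ for $2 \le i \le q$.
\item $\nu$ is trivial, $\pi_i(M) = 0$ for $2 \le i \le q-1$, and, if $q \ge 2$, the map $\pi_q(N) \to \pi_q(M)$ is onto.
\end{enumerate}
Then there is a homomorphism $\tau$ making the diagram
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
H_\ast(M) \ar[r] \ar[d] & H_\ast(D\nu, S\nu) \ar[r]^-{\theta \cap} & H_{\ast-q}(N) \ar[d]\\
H_\ast(B\pi_1 M) \ar[rr]^-{\tau} & & H_{\ast-q}(B\pi_1 N)}}
\end{equation}
commute. The top row is the Thom--Pontryagin collapse followed by the cap product with the Thom class, and the columns come from the classifying maps.
\end{mainthm*}

\paragraph{Idea of the proof} Write $\Gamma = \pi_1(M)$ and $\Lambda = \pi_1(N)$. The hypotheses allow us to build $B\Gamma$ from $M$ so that the new cells of dimension $q+1$ stay away from $N$ and all other new cells have larger dimension. Cohomology in degree $q$ does not see those larger cells. So the Thom class extends over $B\Gamma$, whatever coefficients we regard it as having. We choose the permutation module $R[\Gamma/\Lambda]$. The cap product with the extended class then takes values in $H_{\ast-q}(B\Gamma; A[\Gamma/\Lambda]) = H_{\ast-q}(B\Lambda)$, and \eqref{eq:main} commutes because cap products are natural.

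\paragraph{Applications} Engel deduces from the theorem that, for oriented manifolds, $M$ is essential whenever $N$ is. For spin manifolds and trivial $\nu$ he also shows that the higher $\hat A$-genera of $N$ obstruct positive scalar curvature on $M$, assuming the strong Novikov conjecture for $\Gamma$. Both deductions use the map $\tau$ only through \eqref{eq:main}, so they apply to the map constructed here.

\subsection{Related results by other authors}

Interest in these maps goes back to the codimension two obstruction to positive scalar curvature of Hanke, Pape and Schick \cite{hps}. Zeidler \cite[Section~3]{zeidler} compared higher $\hat A$-genera of $N$ and $M$ by extending the ordinary dual class of $N$ over $B\Gamma$. With constant coefficients this reaches only those cohomology classes of $\Lambda$ which are restricted from $\Gamma$.

Engel's proof takes place on the universal cover. He constructs a wrong way map in uniformly finite homology by equicontinuous fillings of simplices, makes it equivariant, and identifies equivariant uniformly finite homology with group homology. His result on uniformly finite homology of non-compact manifolds \cite[Theorem~2.16]{engel} is a separate statement, which we neither use nor reprove.

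The simplest earlier proof known to us is due to Nitsche, Schick and Zeidler, and builds on Nitsche's thesis \cite{nitsche}. It also gives a more general statement, which for $q \ge 2$ reads as follows.

\begin{thm*}[{\cite[Section~5.1]{nsz}}]
Let $N \subset M$ be closed and connected, of codimension $q \ge 2$ and with $R$-oriented normal bundle $\nu$. Let $\Lambda$ be the image of $\pi_1(N)$ in $\Gamma = \pi_1(M)$. Suppose that $\pi_i(M) = 0$ for $2 \le i \le q-1$, that $\pi_q(N) \to \pi_q(M)$ is onto, and that $\pi_q(M)$ is generated by spheres in $N$ on which the Euler class of $\nu$ vanishes.

Then the top row of \eqref{eq:main} extends to a map $H_\ast(B\Gamma; R) \to H_{\ast-q}(B\Lambda; R)$.
\end{thm*}

Their argument has two parts. They first set up an ``lf-restriction'' operation, which passes from $\Gamma$-equivariant homology to locally finite $\Lambda$-equivariant homology, and derive a general transfer construction from it. They then extend the Thom class $\Lambda$-equivariantly over $E\Gamma$ while keeping its support inside a ``$\Gamma$-locally $\Lambda$-precompact'' subspace. This framework also handles generalized homology theories, about which we say nothing.

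Closest to our point of view is Kubota's account of the case $q = 2$ \cite[Section~2]{kubota}. He identifies the extended Thom class with an element of $H^2(\Gamma; \IZ[\Gamma/\Lambda])$ and describes the dual map in group cohomology as a cup product with it. He still obtains the class by an inductive extension with controlled supports, and defines the map in homology through a variant of lf-restriction.

Thus the idea of capping with an extended Thom class is due to Engel and to Nitsche, Schick and Zeidler, and the module $\IZ[\Gamma/\Lambda]$ appears in Kubota's work. Our contribution is to carry out the whole argument with these coefficients, on a model of $B\Gamma$ adapted to $N$. Both parts of the proof in \cite{nsz} then fall away. No restriction operation is needed, since we cap on $B\Gamma$ itself. No supports have to be controlled, since every element of $R[\Gamma/\Lambda]$ is a finite sum. A few more lines recover the theorem just quoted, see Section~\ref{sec:weaker}.

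\section{Local coefficients}\label{sec:local}

This section fixes notation and recalls the textbook facts that we need; see \cite{steenrod}, \cite[Chapter~VI]{whitehead} or \cite[Section~3.H]{hatcher}.

A local system $L$ on a space $X$ is a bundle of discrete $R$-modules. Its pull-backs are also denoted by $L$, and tensor products are taken over $R$. The coefficient of a singular simplex $\sigma$, in a chain or a cochain, is a section of $\sigma^\ast L$. A section over a face extends uniquely over the simplex, and we identify the two.

\paragraph{Cellular cochains} For a CW pair $(X,Y)$, the groups $H^\ast(X,Y;L)$ are computed by the cellular cochain complex. In degree $i$ this is a product with one fibre of $L$ for each $i$-cell of $X \setminus Y$. An inclusion of CW pairs induces the restriction of cellular cochains.

\paragraph{Cap products} The usual formula $\varphi \cap a\sigma = \big(\varphi(\sigma|_{[0,\ldots,q]}) \otimes a\big)\, \sigma|_{[q,\ldots,k]}$ defines a product
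\[\cap \colon H^q(X,Y;L) \times H_k(X,Y) \to H_{k-q}(X; L \otimes A).\]
For a map of pairs $g$ and a homomorphism of local systems $e$, the formula gives
\begin{equation}\label{eq:natural}
v \cap g_\ast x = g_\ast(g^\ast v \cap x) \quad \text{ and } \quad (e_\ast v) \cap x = e_\ast(v \cap x),
\end{equation}
where the last $e_\ast$ is induced by $e \otimes \id_A$.

\begin{defn}[Local system of a covering]
Let $p \colon \bar B \to B$ be a covering. Its local system $L$ has as fibre over $b \in B$ the free $R$-module with basis $p^{-1}(b)$.

If $s \colon D \to \bar B$ lifts a map $j \colon D \to B$, then sending $1$ to the basis element $s(z)$ over each $z \in D$ defines a homomorphism $e \colon R \to j^\ast L$ of local systems on $D$.
\end{defn}

The following is the topological form of Shapiro's lemma.

\begin{lem}\label{lem:covering}
There is an identification $H_\ast(B; L \otimes A) = H_\ast(\bar B)$ under which the composition $j_\ast e_\ast \colon H_\ast(D) \to H_\ast(D; L \otimes A) \to H_\ast(B; L \otimes A)$ equals $s_\ast$.
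\end{lem}

\begin{proof}
For a singular simplex $\sigma$ in $B$, a section of $\sigma^\ast(L \otimes A)$ is a finite $A$-linear combination of lifts of $\sigma$ to $\bar B$. This description is compatible with passing to faces, so it identifies the two singular chain complexes. Under it, $j_\ast e_\ast$ sends a chain $a\sigma$ in $D$ to $a(s \circ \sigma)$.
\end{proof}

\section{Wrong way maps in homology of groups}

We prove the Main Theorem in Section~\ref{sec:proof}. Section~\ref{sec:weaker} is a complement and is not needed for that proof.

\subsection{Proof of the main theorem}\label{sec:proof}

Put $\Gamma = \pi_1(M)$ and $\Lambda = \pi_1(N) \le \Gamma$, with a base point in $N$. We regard $D\nu$ as a closed tubular neighbourhood of $N$ and write $W$ for the complement of its interior. Triangulate $M$ so that $D\nu$ and $W$ are subcomplexes. The collapse map is then $H_\ast(M) \to H_\ast(M,W) \cong H_\ast(D\nu, S\nu)$.

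\begin{lem}\label{lem:model}
Under either hypothesis of the Main Theorem there are an aspherical CW complex $B$, containing $M$ as a subcomplex, and a subcomplex $V \subset B$ such that
\begin{itemize}
\item the inclusion $c \colon M \to B$ is an isomorphism on fundamental groups,
\item $V \cap M = W$, and every cell outside $M \cup V$ has dimension at least $q+2$.
\end{itemize}
\end{lem}

\begin{proof}
If $q = 1$, put $V = W$ and kill the higher homotopy groups of $M$ by attaching cells of dimension at least $3$.

Let $q \ge 2$. Every map $S^q \to M$ is freely homotopic to a map into $W$. Under the first hypothesis it is null-homotopic. Under the second we can move it into $N$, and from there into $S\nu \subset W$ along a nowhere vanishing section of $\nu$.

For each element of $\pi_q(M)$ choose a cellular map $S^q \to W$ in its free homotopy class, and attach a $(q+1)$-cell along it. Let $V$ be the union of $W$ and these cells. The attachment kills $\pi_q(M)$ and does not change the lower homotopy groups. Hence $M \cup V$ has fundamental group $\Gamma$, and $\pi_i(M \cup V) = 0$ for $2 \le i \le q$. We obtain $B$ by killing the remaining homotopy groups with cells of dimension at least $q+2$.
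\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $B$ and $V$ from Lemma~\ref{lem:model}, so that $B = B\Gamma$ and $c$ is the classifying map of $M$. Let $\bar B \to B$ be the covering belonging to $\Lambda \le \Gamma$, and let $L$ be its local system. Then $\bar B = B\Lambda$. Since $\pi_1(D\nu) = \Lambda$, the inclusion $D\nu \to B$ has a based lift $s \colon D\nu \to \bar B$, which defines $e \colon R \to L$ over $D\nu$. The restriction $s|_N$ induces the identity of $\Lambda$, so it is the classifying map of $N$.

Consider the inclusion $j \colon (D\nu, S\nu) \to (B,V)$. In dimensions at most $q+1$, the cells of $B \setminus V$ are exactly those of $D\nu \setminus S\nu$. So $j$ induces a bijection on cellular cochains in these degrees, and therefore an isomorphism
\[j^\ast \colon H^q(B,V;L) \xrightarrow{\ \cong\ } H^q(D\nu, S\nu; L).\]
Let $\omega$ be the class with $j^\ast \omega = e_\ast \theta$. Using Lemma~\ref{lem:covering}, define $\tau$ as the composition
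\[H_k(B) \to H_k(B,V) \xrightarrow{\ \omega \cap\ } H_{k-q}(B; L \otimes A) = H_{k-q}(\bar B).\]

Let $x \in H_k(M)$, and let $y \in H_k(D\nu, S\nu)$ be its collapse. By definition $x$ and $y$ have the same image in $H_k(M,W)$, hence also in $H_k(B,V)$. Now \eqref{eq:natural} and Lemma~\ref{lem:covering} give
\begin{equation}\label{eq:computation}
\tau(c_\ast x) = \omega \cap j_\ast y = j_\ast(e_\ast \theta \cap y) = j_\ast e_\ast(\theta \cap y) = s_\ast(\theta \cap y).
\end{equation}
The map $s$ is homotopic to the projection $D\nu \to N$ followed by $s|_N$. So the right hand side is the image of $x$ under the top row and the right column of \eqref{eq:main}.
\end{proof}

\subsection{Uniqueness and weaker assumptions}\label{sec:weaker}

We now drop the injectivity assumption and let $\Lambda$ be the image of $\pi_1(N)$ in $\Gamma$. The covering of $M$ belonging to $\Lambda$ has a local system $L$, and $e \colon R \to L$ is defined over $D\nu$ as before.

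\begin{defn}[Twisted dual class]
We denote by $u \in H^q(M;L)$ the image of $e_\ast \theta$ under $H^q(D\nu, S\nu; L) \cong H^q(M,W;L) \to H^q(M;L)$.
\end{defn}

\begin{rem}
The map $\tau$ of Section~\ref{sec:proof} does not depend on the choices made in Lemma~\ref{lem:model}. Indeed, $\tau$ is the cap product with the image of $\omega$ in $H^q(B;L)$, and this class restricts to $u$ on $M$. It is the only such class, because $B \setminus M$ has no $q$-cells.
\end{rem}

\begin{prop}\label{prop:weaker}
Suppose that $\nu$ is oriented. If $q \ge 2$, suppose also that $\pi_i(M) = 0$ for $2 \le i \le q-1$ and that $f^\ast u = 0$ for every map $f \colon S^q \to M$.

Then there is a map $\tau \colon H_\ast(B\Gamma) \to H_{\ast-q}(B\Lambda)$ for which \eqref{eq:main} commutes, with $B\Lambda$ in place of $B\pi_1 N$.
\end{prop}

\begin{proof}
Build $B = B\Gamma$ from $M$ by attaching cells of dimension at least $\max\{3, q+1\}$, and define $c$, $\bar B$, $L$ and $s$ as in Section~\ref{sec:proof}. Let $M'$ be the union of $M$ and the new $(q+1)$-cells, with attaching maps $f_\alpha$. The coboundary of $u$ in
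\[H^{q+1}(M', M; L) \cong \prod\nolimits_\alpha H^q(S^q; f_\alpha^\ast L)\]
has components $f_\alpha^\ast u = 0$. So $u$ extends over $M'$. As $H^{q+1}(B, M'; L) = 0$, it extends further to a class $\omega \in H^q(B;L)$. Let $\tau$ be the cap product with $\omega$.

Take $x$ and $y$ as before, and let $i \colon D\nu \to M$ be the inclusion. Computing as in \eqref{eq:computation} with the pair $(M,W)$ gives $u \cap x = i_\ast e_\ast(\theta \cap y)$. By \eqref{eq:natural} and Lemma~\ref{lem:covering} we get $\tau(c_\ast x) = c_\ast(u \cap x) = s_\ast(\theta \cap y)$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:weaker} contains the theorem of Nitsche, Schick and Zeidler quoted in the introduction. The assignment $f \mapsto \langle f^\ast u, [S^q] \rangle$ is a homomorphism of $\Gamma$-modules $\pi_q(M) \to R[\Gamma/\Lambda]$, so it suffices to check the hypothesis on generators. For a sphere $f$ in $N$ we have $f^\ast u = e_\ast f^\ast(\theta|_N)$, and $\theta|_N$ is the Euler class of $\nu$.
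\end{rem}

\end{document}
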